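\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\oc}{\omega_{can}}
\newcommand{\ot}{\tilde\omega}
\newcommand{\oh}{\hat\omega}
\newcommand{\un}[1]{\underline{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Doubly Exponential Convergence of Fibers\\ Along the K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=M\times Y$, where $c_1(M)<0$ and $Y$ is a torus or any other compact Calabi-Yau manifold. We find the exact rate at which the rescaled fibers become Ricci-flat along the normalized K\"ahler-Ricci flow. The error either vanishes identically or is asymptotic to $\exp(-\lambda e^t-\mu t)$ times the complex Hessian of an eigenfunction. For generic initial metrics, $\lambda$ is the first eigenvalue of $Y$. For torus fibrations and isotrivial fibrations with arbitrary singular fibers we prove the rate $\exp(-(d-o(1))e^{t/2})$, where $d$ is a weighted distance to the singular fibers, and we show that an elliptic surface attains it.
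\end{abstract}

\section{Introduction}

Consider a product $X=M\times Y$ of compact K\"ahler manifolds of positive dimensions $m$ and $n$, with $c_1(M)<0$ and $c_1(Y)=0$. Denote by $\omega_M$ the metric with $\Ric(\omega_M)=-\omega_M$ \cite{Au,Yau}. Our conventions are $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$, $\Ric(\omega)=-\ddb\log\det g$ and $\Delta=\tr_\omega\ddb$. Thus $\Delta$ is half the Laplacian of the Riemannian metric $\omega(\cdot,J\cdot)$. We omit pullbacks from the base, and constants are independent of time.

Given a K\"ahler metric $\omega_0$ on $X$, let $\omega(t)$, $t\geq0$, solve
\begin{equation}\label{nkrf}
\frac{\partial}{\partial t}\omega=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0.
\end{equation}
Let $\omega_Y$ be the Ricci-flat metric in the class that $\omega_0$ induces on the fibers $X_z=\{z\}\times Y$. When $Y$ is a torus, Gill \cite{Gi} proved that $\omega(t)\to\omega_M$ and $e^t\omega(t)|_{X_z}\to\omega_Y$ smoothly. We determine the leading term of the error in both limits.

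The class $[\omega_0]$ determines a closed semipositive form $\omega_F$ of rank $n$, equal to $\omega_Y$ on each fiber, such that $[\omega_0]-[\omega_F]$ comes from $M$ (Lemma \ref{lemF}). The metric $\omega_M+\omega_F$ is locally a product, so its Laplacian is a sum $\Delta_V+\Delta_H$ of commuting vertical and horizontal operators. We call $f\neq0$ an \emph{eigenfunction of type $(\lambda,\mu)$} if
$$-\Delta_Vf=\lambda f,\qquad -\Delta_Hf=\mu f,\qquad \lambda>0.$$
Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ on $(Y,\omega_Y)$, and let $\mu_1\geq0$ be the least $\mu$ that occurs with $\lambda_1$.

\begin{theorem}\label{thm1}
Let $\omega(t)$ solve \eqref{nkrf} on $X=M\times Y$.
\begin{enumerate}[(a)]
\item $e^t(\omega(t)-\omega_M)\to\omega_F+\eta$ in $C^\infty(X)$, where $\eta$ is the harmonic form on $M$ with $[\omega_F]+[\eta]=[\omega_0]-[\omega_M]$.
\item If $\omega_0|_{X_z}=\omega_Y$ for all $z$, then $e^t\omega(t)|_{X_z}=\omega_Y$ for all $z$ and $t$. Otherwise there is an eigenfunction $f$ of some type $(\lambda,\mu)$ such that
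$$\exp(\lambda e^t+\mu t)\left(e^t\omega(t)|_{X_z}-\omega_Y\right)\to\ddb f|_{X_z}$$
in $C^\infty(X_z)$, uniformly in $z\in M$.
\item In every K\"ahler class, $(\lambda,\mu)=(\lambda_1,\mu_1)$ for all $\omega_0$ outside a meager set in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

The optimal rates in Gill's two limits are therefore $e^{-t}$ and $\exp(-\lambda_1e^t-\mu_1t)$. We have $\mu_1=0$ exactly when some first eigenfunction of $Y$ is invariant under the holonomy of $\ker\omega_F$, for instance when $[\omega_0]$ is a product class.

More generally, let $X$ be a compact K\"ahler manifold of dimension $m+n$ with $K_X$ semiample and Kodaira dimension $m$, where $m,n>0$. Let $\pi:X\to B$ be the Iitaka fibration, $B^\circ$ the set of its regular values in the smooth locus of $B$, and $\oc$ the twisted K\"ahler-Einstein metric of Song and Tian \cite{ST1,ST2} on $B^\circ$. For $z\in B^\circ$ let $\omega_z$ be the Ricci-flat metric in $[\omega_0|_{X_z}]$, let $\lambda_1(z)$ be its first eigenvalue, and put
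$$D_k(z,t)=\left\|e^t\omega(t)|_{X_z}-\omega_z\right\|_{C^k(X_z,\omega_z)}.$$
We impose the condition
\begin{equation}\label{star}
\text{on each smooth fiber, the harmonic Kodaira-Spencer forms of $\pi$ have constant length.}\tag{$*$}
\end{equation}
It holds if the smooth fibers are pairwise biholomorphic, since the forms then vanish. It also holds if they are tori or finite quotients of tori, since the forms are then parallel. Finally let
$$d(z)=\sup_{K\Subset B^\circ}\dist(z,B^\circ\setminus K),$$
with distances measured in the Riemannian metric $2\lambda_1(z)\,\oc(\cdot,J\cdot)$.

\begin{theorem}\label{thm2}
Let $\omega(t)$ solve \eqref{nkrf}, assume \eqref{star}, and let $k\geq0$.
\begin{enumerate}[(a)]
\item If $K\subset B^\circ$ is compact and $0<d_0<\min_Kd$, then $D_k\leq C\exp(-d_0e^{t/2})$ on $K$.
\item If $B^\circ=B$, then $D_k\leq C\exp(-\lambda_*e^t)$, where $\lambda_*=\min_B\lambda_1(z)$. Unless $D_k\equiv0$, the limit
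$$\ell=-\lim_{t\to\infty}e^{-t}\log\max_{z\in B}D_k(z,t)$$
exists and is finite. In every K\"ahler class satisfying \eqref{star}, $\ell=\lambda_*$ outside a meager set of $\omega_0$.
\item The bound in (a) is optimal. There is a K\"ahler class on a minimal properly elliptic surface such that for every $\omega_0$ in the class and every $z\in B^\circ$,
$$\lim_{t\to\infty}e^{-t/2}\log D_k(z,t)=-d(z)>-\infty.$$
\end{enumerate}
\end{theorem}

Gill's theorem answered a conjecture of Song and Weinkove \cite{SW}. Smooth convergence was later extended to torus fibrations \cite{FZ,HT1,TZ}, using ideas of Gross, Tosatti and Zhang \cite{GTZ}, and to isotrivial fibrations by Fong and Lee \cite{FL}. For arbitrary fibers, $D_k\to0$ by Tosatti-Weinkove-Yang \cite{TWY} and Tosatti-Zhang \cite{TZ}. Hein, Lee and Tosatti \cite{HLT} proved smooth convergence over $B^\circ$ in general, by means of an asymptotic expansion. To our knowledge, the best bound previously available for tori and for isotrivial fibrations, even for products, is $D_k=O(e^{-jt})$ for every $j$, which follows from the higher order estimates in these papers. Our theorems describe what lies beyond all orders of the expansion.

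A condition like \eqref{star} cannot be avoided, because the Kodaira-Spencer forms contribute a term of order $e^{-t}$; see \cite{HT2,Ko}. When $m=1$, \eqref{star} is necessary even for the rate $e^{-(1+\epsilon)t}$ (Remark \ref{remnec}). The closest antecedent of Theorem \ref{thm2}(a) is the exponentially small error in the gluing theorem of Gross and Wilson \cite{GW} for Ricci-flat elliptic K3 surfaces. Our upper bound uses no information about the singular fibers. We prove a matching lower bound only for the surfaces of section 5. It cannot hold for all singular fibers, since Theorem \ref{thm1} applies to free quotients of products, which may have multiple fibers.

In section 2, we obtain the upper bounds from a differential inequality on the base, with weights in the style of Agmon \cite{Ag}. Section 3 gives lower bounds by the Dirichlet quotient method of Agmon-Nirenberg \cite{AN} and Foias-Saut \cite{FS}. In section 4, we identify the leading term and finish the proofs of Theorem \ref{thm1} and Theorem \ref{thm2}(b). Section 5 contains the example.

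\section{Estimates}

We work in the setting of Theorem \ref{thm2}, which includes that of Theorem \ref{thm1} with $\oc=\omega_M$. For a function $u$ on $X^\circ=\pi^{-1}(B^\circ)$, let $\un u$ be its fiberwise average with respect to $\omega_z^n$, let $\Pi u=u-\un u$, and let $\Delta_Vu$ be its fiberwise Laplacian.

Choose $\omega_{flat}=\omega_0+\ddb\rho$ on $X^\circ$ with $\omega_{flat}|_{X_z}=\omega_z$. Given coordinates $z^j$ on $B^\circ$, let $v_j$ be the lift of $\partial/\partial z^j$ that is $\omega_{flat}$-orthogonal to the fibers, and put $c_{j\bar k}=g_{flat}(v_j,\bar v_k)$. The form $\sqrt{-1}\,\un{c_{j\bar k}}\,dz^j\wedge d\bar z^k$ is a constant multiple of $\pi_*(\omega_{flat}^{n+1})$. Hence
$$\omega_F=\omega_{flat}-\sqrt{-1}\,\un{c_{j\bar k}}\,dz^j\wedge d\bar z^k$$
is closed. It depends only on $[\omega_0]$.

\begin{lemma}\label{lemF}
Condition \eqref{star} holds if and only if the $c_{j\bar k}$ are constant on fibers. In that case $\omega_F$ is semipositive, with kernel spanned by the $v_j$. If the smooth fibers are all biholomorphic to $Y$, there are local holomorphic trivializations $\pi^{-1}(U)\cong U\times Y$ in which $\omega_F$ is pulled back from $Y$.
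\end{lemma}

\begin{proof}
The forms $A_j=\bar\partial v_j|_{X_z}$ are the harmonic Kodaira-Spencer forms, and $\Delta_Vc_{j\bar k}+\langle A_j,A_k\rangle$ is constant on each fiber \cite{BCS,HT2}. This gives the first two assertions. Since $\omega_F$ is closed of constant rank, its kernel is integrable and horizontal transport preserves $\omega_F$. If the fibers are biholomorphic, $\pi$ is locally trivial by the Fischer-Grauert theorem, so $A_j=0$. Horizontal transport is then holomorphic between fibers. As the leaves are complex submanifolds, it gives the trivializations.
\end{proof}

From now on we assume \eqref{star}. For a Hermitian metric $\gamma$ on $B^\circ$ we write $\Delta_\gamma=\tr_{\omega_F+\gamma}\ddb$. Since $\partial$ and $\bar\partial$ commute with $\pi_*(\,\cdot\wedge\omega_F^n)$,
\begin{equation}\label{avg}
\un{v_ju}=\partial_j\un u,\qquad \un{\Delta_\gamma u}=\Delta_\gamma\un u.
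\end{equation}

It is convenient to set
$$s=e^t,\qquad \ot(s)=e^t\omega(t),\qquad\text{so that}\qquad\partial_s\ot=-\Ric(\ot).$$
A dot will denote $\partial_s$. We recall from \cite{ST2} that on $X^\circ$ the form $\ot-\omega_0-(s-1)\oc$ is $\partial\bar\partial$-exact, and that $\ddb\log(\omega_F^n\wedge\oc^m)=\oc$. We also use the following known results, which do not require \eqref{star}.

\begin{theorem}\label{known}
Let $K\subset B^\circ$ be compact.
\begin{enumerate}[(a)]
\item \cite{FZ} Over $K$, the metrics $\ot$ and $\omega_0+s\oc$ are uniformly equivalent.
\item \cite{TWY} $D_0(z,t)\to0$ uniformly on $K$.
\item \cite{HLT} $\ot/s\to\oc$ in $C^\infty_{loc}(X^\circ)$.
\item \cite{ST3} On all of $X$ we have $C^{-1}s^m\omega_0^{m+n}\leq\ot^{m+n}\leq Cs^m\omega_0^{m+n}$, and the scalar curvature of $\ot$ is $O(1/s)$.
\end{enumerate}
\end{theorem}

There is a unique decomposition
$$\ot=\omega_F+\beta+\ddb\varphi,\qquad\un\varphi=0,$$
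with $\beta=\beta(s)$ a closed form on $B^\circ$. Its coefficients are the fiber averages of $\tilde g(v_j,\bar v_k)$. Thus $\beta$ is K\"ahler and $\beta/s\to\oc$ in $C^\infty_{loc}$. The error we wish to estimate is $\ddb\varphi|_{X_z}$. Put
$$Q=\log\frac{\ot^{m+n}}{(\omega_F+\beta)^{m+n}}-\Delta_\beta\varphi.$$
The form $(\omega_F+\beta)^{m+n}$ is a constant multiple of $\omega_F^n\wedge\beta^m$. Restricting the flow to the fibers and using \eqref{avg} gives the first of the following equations, and subtracting it from the flow gives the second:
\begin{equation}\label{system}
\dot\varphi=\Delta_\beta\varphi+\Pi Q,\qquad \dot\beta=\oc+\ddb\left(\log\frac{\beta^m}{\oc^m}+\un Q\right).
\end{equation}

Let $(z,y)$ be holomorphic coordinates on $X^\circ$ with $\pi(z,y)=z$. A \emph{stretched chart} at time $s$ is a polydisc of fixed size in the coordinates $(\sqrt s\,z,y)$. A K\"ahler-Ricci flow that is uniformly equivalent to the Euclidean metric on a parabolic cylinder has all derivatives bounded on a smaller cylinder \cite{ShW}. So over compact subsets of $B^\circ$, all derivatives of $\ot$ and $\beta$ are bounded in stretched charts. The same holds for $\varphi$, because $\Delta_V\varphi=\tr_{\omega_z}(\ot|_{X_z})-n$. Define
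$$a(z,s)=\big(\un{\varphi^2}\big)^{1/2},\qquad \mathcal L=\partial_s-\Delta_\beta+\lambda_1(z),$$
and let $a^*(z,s)$ be the supremum of $a(\cdot,s)$ on the unit $s\oc$-ball about $z$. We have $a\leq CD_0$, so $a\to0$ locally uniformly. By interpolation, for all $k$ and $\theta>0$,
\begin{equation}\label{interp}
|\nabla^k\varphi|\leq C(a^*)^{1-\theta}\quad\text{in stretched charts.}
\end{equation}

\begin{lemma}\label{lemkey}
Over a compact subset of $B^\circ$ and for large $s$, we have $|Q|\leq C(a^*)^{3/2}$. Wherever $a>0$,
\begin{equation}\label{key}
\mathcal La\leq C(a^*)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|Q|\leq C|\ddb\varphi|^2_{\ot}$ and \eqref{interp}. By \eqref{avg} and \eqref{system},
$$a(\partial_s-\Delta_\beta)a-|\partial a|^2_\beta=\tfrac12(\partial_s-\Delta_\beta)a^2=\un{\varphi Q}-\un{|\partial\varphi|^2_{\omega_F+\beta}}.$$
The vertical part of the last average is at least $\lambda_1(z)a^2$, since $\un\varphi=0$. Its horizontal part is at least $|\partial a|^2_\beta$, since $a\,\partial_ja=\un{\varphi\,v_j\varphi}$. Dividing by $a$ gives \eqref{key}.
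\end{proof}

Although \eqref{key} is not local, it obeys a maximum principle.

\begin{lemma}\label{lemmax}
Given $C,L,\epsilon>0$ there is $\theta>0$ with the following property. Let $\Phi>0$ be smooth, with $|\partial\log\Phi|_{s\oc}\leq L$ on the unit ball about $z$ at time $s$. Suppose that at $(z,s)$ we have \eqref{key}, $a>0$, $a^*\leq\theta$ and $\mathcal L\Phi\geq\epsilon\Phi$. If $a/\Phi$ attains its maximum over this ball at $z$, then $\partial_s(a/\Phi)<0$ at $(z,s)$.
\end{lemma}

\begin{proof}
Otherwise $\mathcal La\geq(a/\Phi)\mathcal L\Phi\geq\epsilon a$ at $(z,s)$. Also $a^*\leq e^{2L}a$ there. Then \eqref{key} gives $\epsilon\leq Ce^{2L}\theta^{1/2}$, which is false for small $\theta$.
\end{proof}

\begin{lemma}\label{lemupper}
Theorem \ref{thm2}(a) holds. If $B^\circ=B$, then $|\nabla^k\varphi|\leq C_ke^{-\lambda_*s}$ in stretched charts, for every $k$.
\end{lemma}

\begin{proof}
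Fix $d_0<d_1<d_2<\min_Kd$, and choose a compact $K'\subset B^\circ$ whose complement has distance more than $d_2$ from $K$ in the metric defining $d$. The function $\sigma_0=\min(d_2,\dist(\cdot,B^\circ\setminus K'))$ satisfies $|\partial\sigma_0|^2_{\oc}\leq\lambda_1(z)$ almost everywhere. Multiply it by a constant slightly less than $1$ and mollify. Since $\lambda_1(z)$ is continuous, we obtain $\sigma\in C^\infty_c(B^\circ)$ with $\sigma>d_1$ on $K$ and $|\partial\sigma|^2_{\oc}<\lambda_1(z)$.

For $\Phi=e^{-\sqrt s\sigma}$ we have, uniformly on compact sets,
$$\mathcal L\Phi/\Phi=\lambda_1(z)-s|\partial\sigma|^2_\beta+O(s^{-1/2})\to\lambda_1(z)-|\partial\sigma|^2_{\oc}>0.$$
Let $K''$ be a compact neighborhood of the support of $\sigma$, and let $s_0$ be large. By Lemma \ref{lemmax}, a positive maximum of $a/\Phi$ on $K''\times[s_0,s_1]$ occurs at $s=s_0$ or outside the support of $\sigma$, where $a/\Phi=a\leq C$. Hence $a\leq C\Phi$, and $a^*\leq Ce^{-d_1\sqrt s}$ on $K$. Now \eqref{interp} gives Theorem \ref{thm2}(a).

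If $B^\circ=B$, the same argument with $\Phi=e^{-0.9\lambda_*s}$ gives $a\leq Ce^{-0.9\lambda_*s}$. Then $\mathcal La\leq Ce^{-1.35\lambda_*s}$, and the usual maximum principle gives $a\leq Ce^{-\lambda_*s}$. By \eqref{interp}, all derivatives of $Q$ are $O(e^{-\lambda_*s})$. Interior estimates for the first equation in \eqref{system} complete the proof.
\end{proof}

In particular, when $B^\circ=B$, the functions $\varphi$, $\dot\varphi$ and $Q$ decay exponentially in $s$ in every fixed norm $C^k(X)$. We next treat the base.

\begin{lemma}\label{lembase}
Suppose $B^\circ=B$, and let $\eta$ be the $\oc$-harmonic form in the constant class $[\beta-s\oc]$. Then $\beta-s\oc\to\eta$ and $\partial_s(\beta/s)=O(s^{-2})$ in every $C^k(B)$.
\end{lemma}

\begin{proof}
Write $\beta=s\oc+\eta+\ddb u$. As $\tr_{\oc}\eta$ is constant, \eqref{system} lets us normalize $u$ so that
$$\dot u=\log\frac{(s\oc+\eta+\ddb u)^m}{(s\oc)^m}-\frac{\tr_{\oc}\eta}{s}+\un Q.$$
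For large $s$ we have $\dot u\leq Cs^{-2}$ at a spatial maximum and $\dot u\geq-Cs^{-2}$ at a spatial minimum. So $u$ is bounded. Since $u/s$ is bounded in every $C^k$, interpolation gives $\|u\|_{C^k}\leq C_ks^{1/4}$. In terms of $t=\log s$ the equation becomes
$$\partial_tu=\Delta_{\oc}u+O(e^{-t/2})\quad\text{in every }C^k.$$
Hence $u$ converges smoothly to a constant, and $\dot u=O(1/s)$ in every $C^k$. Both claims follow.
\end{proof}

\begin{remark}\label{remnec}
Without \eqref{star}, the volume form of $\omega_F+\beta$ contains $\det(\beta_{j\bar k}+\Pi c_{j\bar k})$ in place of $\det\beta_{j\bar k}$. Therefore
$$\dot\varphi=s^{-1}g_{can}^{j\bar k}\Pi c_{j\bar k}+o(s^{-1})+O\Big(\sup_{X_z}|\ddb\varphi|_{\ot}\Big).$$
If $D_0=O(e^{-(1+\epsilon)t})$ locally uniformly, then $\varphi$ and $|\ddb\varphi|_{\ot}$ are $o(s^{-1})$ by \eqref{interp}. Integrating over $[s,s+1]$ gives $g_{can}^{j\bar k}\Pi c_{j\bar k}=0$. For $m=1$ this is \eqref{star}.
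\end{remark}

\section{Lower bounds for the potential $\varphi$}

In this section and the next, $B^\circ=B$. The norm $\|\cdot\|$ and the inner product are those of $L^2(X,\omega_F^n\wedge\oc^m)$, and $C^k$ norms refer to a fixed metric.

We start with a standard calculation. Suppose $\dot u=-Lu+R'$, where $L=L(s)$ is the symmetric operator of a quadratic form $\mathcal E_s$. Where $u\neq0$, the quotient $N=\mathcal E_s(u)/\|u\|^2$ satisfies
\begin{equation}\label{quot}
\|u\|^2\dot N=\dot{\mathcal E}_s(u)-2\|(L-N)u\|^2+2\langle(L-N)u,R'\rangle\leq\dot{\mathcal E}_s(u)+\tfrac12\|R'\|^2.
\end{equation}

Call a family $\gamma(s)$ of Hermitian metrics on $B$ \emph{admissible} if
$$\|\gamma/s-\oc\|_{C^2}\leq Cs^{-1},\qquad\|\partial_s(\gamma/s)\|_{C^0}\leq Cs^{-2}.$$
The family $\beta$ is admissible by Lemma \ref{lembase}. Let $\mathcal E=\mathcal E_V+\mathcal E_H$ be the integral of $|\partial u|^2_{\omega_F+\gamma}$, split into vertical and horizontal parts, and split $N=N_V+N_H$ in the same way. The operator $\Delta_{s\oc}$ is symmetric, and its coefficients differ from those of $\Delta_\gamma$ by $O(s^{-2})$ in $C^2$. So $\Delta_\gamma=-L+b$, where $b$ is a real vector field with $\|b\|_{C^1}\leq Cs^{-2}$. For large $s$ it follows that
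$$|\langle bu,u\rangle|\leq Cs^{-2}\|u\|^2,\qquad\|bu\|^2\leq Cs^{-3}\mathcal E(u),\qquad\dot{\mathcal E}\leq-(s^{-1}-Cs^{-2})\mathcal E_H.$$
A solution of $\dot u=\Delta_\gamma u+R$ therefore satisfies
\begin{align}
\Big|\frac{d}{ds}\log\|u\|+N\Big|&\leq Cs^{-2}+\frac{\|R\|}{\|u\|},\label{q1}\\
\dot N&\leq-(s^{-1}-Cs^{-2})N_H+Cs^{-3}N+\frac{\|R\|^2}{\|u\|^2}.\label{q2}
\end{align}

\begin{lemma}\label{lemcone}
Let $0<\kappa_1<\kappa_2<\kappa_3$, and let $S$ be large in terms of these numbers and the admissibility constant of $\gamma$. Suppose that $\dot u=\Delta_\gamma u+R$ and $\|R\|\leq e^{-\kappa_3s}$ for $s\geq S$. If $N(S)\leq\kappa_1$ and $\|u(S)\|\geq e^{-\kappa_2S}$, then $\|u(s)\|\geq e^{-\kappa_2s}$ for all $s\geq S$.
\end{lemma}

\begin{proof}
As long as $\|u\|\geq\frac12e^{-\kappa_2s}$, \eqref{q2} gives $\dot N\leq Cs^{-3}N+4e^{-2(\kappa_3-\kappa_2)s}$, and so $N\leq(\kappa_1+\kappa_2)/2$. Then $e^{\kappa_2s}\|u\|$ is nondecreasing by \eqref{q1}. Hence the assumed bound never fails.
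\end{proof}

\begin{lemma}\label{lemell}
If $\varphi(1)=0$ then $\varphi\equiv0$. Otherwise there is $\ell\in[\lambda_*,\infty)$ such that $\|\varphi\|$ and all the norms $\|\varphi\|_{C^k}$ are of the form $e^{-(\ell+o(1))s}$.
\end{lemma}

\begin{proof}
By \eqref{system}, $\dot\varphi=\Pi(A^{p\bar q}\varphi_{p\bar q})$, where
$$A=\int_0^1(\omega_F+\beta+\tau\ddb\varphi)^{-1}d\tau.$$
The tensor $A$ is positive definite for all $s\geq1$. It differs from $(\omega_F+\beta)^{-1}$ by a term that is exponentially small together with its first derivatives in space and time.

Apply \eqref{quot} on the range of $\Pi$, taking for $\mathcal E_s(u)$ the integral of $A^{p\bar q}u_pu_{\bar q}$. As above, for all $s\geq1$,
$$\dot{\mathcal E}_s\leq Cs^{-2}\mathcal E_s,\qquad\|R'\|^2\leq Cs^{-2}\mathcal E_s(\varphi),\qquad|\langle R',\varphi\rangle|\leq Cs^{-2}\|\varphi\|^2.$$
In particular $\frac d{ds}\|\varphi\|^2\leq C\|\varphi\|^2$, which proves the first claim. While $\varphi\neq0$ we have $\dot N\leq Cs^{-2}N$ and $\frac d{ds}\log\|\varphi\|=-N+O(s^{-2})$. So if $\varphi(1)\neq0$, then $N$ is bounded, $\varphi$ never vanishes, and $N$ has a limit $\ell$. We have $\ell\geq\lambda_*$ by Lemma \ref{lemupper}. Since $\varphi$ is bounded in every $C^k$, the remaining claim follows by interpolation.
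\end{proof}

If $\pi$ is a holomorphic fiber bundle, Lemma \ref{lemF} gives $\Delta_{s\oc}=\Delta_V+s^{-1}\Delta_H$ with commuting summands, and $\lambda_1,\mu_1$ are defined as in the introduction. We now show that fast decay is exceptional.

\begin{lemma}\label{lemgeneric}
For all $\omega_0$ outside a meager subset of the K\"ahler class, the following hold.
\begin{enumerate}[(a)]
\item There is no $\epsilon>0$ with $\|\varphi\|_{C^2}=O(e^{-(\lambda_*+\epsilon)s})$.
\item If $\pi$ is a holomorphic fiber bundle, there is no $\epsilon>0$ with $\|\varphi\|_{C^2}=O(s^{-\mu_1-\epsilon}e^{-\lambda_1s})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\mathbb N$ put $r_j(s)=e^{-(\lambda_*+1/j)s}$ in case (a) and $r_j(s)=s^{-\mu_1-1/j}e^{-\lambda_1s}$ in case (b). Let $Z_j$ be the set of initial metrics for which $\beta$ is admissible with constant $j$ and, for all $s\geq1$,
$$j^{-1}(\omega_F+s\oc)\leq\ot\leq j(\omega_F+s\oc),\qquad\|\varphi\|_{C^2}\leq jr_j.$$
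These sets are closed, by continuous dependence on the initial data, and they cover the exceptional metrics. It suffices to show that they have empty interior. Suppose that $\omega_0$ is interior to $Z_j$.

Fix a smooth $f$ with $\un f=0$ and $\|f\|=1$, to be chosen below, and a large time $S$. Constants may depend on $j$ and $f$, but not on $S$. The linearization of the flow of potentials at $\ot$ is the heat equation of $\ot$. Its solution map from time $1$ to time $S$ has dense range in $C^\infty(X)$, since backward uniqueness makes the adjoint injective on distributions. Perturbing $\omega_0$ slightly, we thus find $\delta>0$ and a second solution $\ot'=\ot+\delta\ddb v$, starting in $Z_j$, such that
$$\delta\dot v=\log\frac{(\ot')^{m+n}}{\ot^{m+n}},\qquad\|v(S)-f\|_{C^4}\leq1/S.$$
Then $\dot v=A^{p\bar q}v_{p\bar q}$, where now $A=\int_0^1((1-\tau)\ot+\tau\ot')^{-1}d\tau$. For $s\geq S$ the maximum principle gives $|v|\leq C$, and the Schauder estimates bound three derivatives of $v$ in stretched charts.

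Define an admissible family by $\gamma^{-1}=\int_0^1((1-\tau)\beta+\tau\beta')^{-1}d\tau$, and put $T=A-(\omega_F+\gamma)^{-1}$. Then $|T|_{\ot}\leq Cr_j$. By \eqref{avg}, the function $u=\Pi v=(\varphi'-\varphi)/\delta$ satisfies
\begin{equation}\label{diff}
\dot u=\Delta_\gamma u+R,\qquad R=\Pi(T^{p\bar q}v_{p\bar q}),\qquad\|R\|\leq Cr_j.
\end{equation}
We will contradict the bound $\|u\|\leq C\delta^{-1}r_j$, which holds because both solutions start in $Z_j$.

For (a), put $\kappa_i=\lambda_*+i/(4j)$ for $i=1,2,3$. Choose $f$ with $\mathcal E_V(f)<\kappa_1$. To do so, extend a first eigenfunction from a fiber on which $\lambda_1(z)=\lambda_*$, apply $\Pi$, and cut off close to that fiber. For large $S$, Lemma \ref{lemcone} gives $\|u\|\geq e^{-\kappa_2s}$, a contradiction.

For (b), let $f$ be an eigenfunction of type $(\lambda_1,\mu_1)$ and put $w=s^{\mu_1}e^{\lambda_1s}$. Expanding in joint eigenfunctions shows that $N\geq\lambda_1+\mu_1/s-Cs^{-2}$ for large $s$. Also, the adjoint of $\Delta_\gamma$ maps $f$ to $-(\lambda_1+\mu_1/s)f+O(s^{-2})$. Therefore
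\begin{equation}\label{two}
\frac d{ds}\big(w\|u\|\big)\leq Cs^{-2}w\|u\|+w\|R\|,\qquad\Big|\frac d{ds}\big(w\langle u,f\rangle\big)\Big|\leq Cs^{-2}w\|u\|+w\|R\|.
\end{equation}
Since $w\|R\|\leq C$, the first inequality gives $\|u\|\leq Ce^{-\lambda_1(s-S)/2}$. Interpolating with $\|u\|_{C^3}\leq Cs^{3/2}$, we get $\|u\|_{C^2}\leq Cs^{3/2}e^{-(s-S)/C}$.

We can now improve the bound on $R$ by writing $v=u+\un v$. Only the horizontal block of $T$ acts on $\un v$. This block has $\ot$-norm at most $C(r_j/s+r_j^2)$, because the horizontal blocks of $\ddb\varphi$ and $\ddb\varphi'$ have $\ot$-norm at most $Cr_j/s$. As $|\ddb\un v|_{\ot}\leq C$,
$$w\|R\|\leq Cs^{3/2}e^{-(s-S)/C}+Cs^{-1-1/j},\qquad\int_S^\infty w\|R\|\,ds\leq CS^{3/2}.$$
Returning to \eqref{two}, we find first $w\|u\|\leq Cw(S)$ and then
$$w\langle u,f\rangle\geq(1-C/S)w(S)-CS^{3/2}\quad\text{for all }s\geq S.$$
The right side is positive for large $S$. This is a contradiction, since $wr_j\to0$.
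\end{proof}

\section{Convergence}

\begin{lemma}\label{lemprofile}
Suppose that $\pi$ is a holomorphic fiber bundle and $\varphi(1)\neq0$. Then there is an eigenfunction $f$ of some type $(\lambda,\mu)$ such that $s^\mu e^{\lambda s}\varphi\to f$ in $C^\infty(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemell}, $Q=O(e^{-3\ell s/2})$ in every $C^k$. Let $\varphi_\lambda$ be the fiberwise projection of $\varphi$ to the $\lambda$-eigenspace of $-\Delta_V$. These eigenspaces form a flat vector bundle of finite rank over $B$, and the projection commutes with $\Delta_\beta$. So $\varphi_\lambda$ and $\varphi_>=\varphi-\sum_{\lambda\leq\ell}\varphi_\lambda$ each solve an equation
$$\dot u=\Delta_\beta u+R,\qquad R=O(e^{-3\ell s/2})\text{ in every }C^k.$$
Choose $\ell<\kappa_0<\kappa_1<\kappa_2<\kappa_3<3\ell/2$ so that $-\Delta_V$ has no eigenvalue in $(\ell,\kappa_1]$. Then \eqref{q1} gives $\|\varphi_>\|=O(e^{-\kappa_0s})$.

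Suppose that $\lambda\leq\ell$ and that $e^{\kappa_0s}\|\varphi_\lambda\|$ is unbounded. By Lemma \ref{lemell} there is at least one such $\lambda$. There are arbitrarily large times $S$ at which this quantity is at least $1$ and has nonnegative derivative. By \eqref{q1}, the quotient of $\varphi_\lambda$ satisfies $N(S)\leq\kappa_1$ at such a time. Lemma \ref{lemcone} then gives $\|\varphi_\lambda\|\geq e^{-\kappa_2s}$ for $s\geq S$, so $\|R\|/\|\varphi_\lambda\|$ decays exponentially. Since $N=\lambda+N_H$, \eqref{q2} gives $N_H\leq C/s$, and \eqref{q1} gives
\begin{equation}\label{poly}
C^{-1}s^{-C}\leq e^{\lambda s}\|\varphi_\lambda\|\leq C.
\end{equation}
By Lemma \ref{lemell} this forces $\lambda=\ell$. Thus $\ell$ is an eigenvalue and $\|\varphi-\varphi_\ell\|=O(e^{-\kappa_0s})$. By interpolation, $e^{\ell s}(\varphi-\varphi_\ell)$ decays exponentially in $s$ in every $C^k$.

It remains to study $h=e^{\ell s}\varphi_\ell$ as a function of $t=\log s$. It is a section of a flat bundle over $B$. By Lemma \ref{lembase} it solves a uniformly parabolic equation
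$$\partial_th=\Delta_Hh+R_1,\qquad R_1=\big(s\beta^{j\bar k}-g_{can}^{j\bar k}\big)h_{j\bar k}+O\big(e^{-\ell s/3}\big),$$
where the coefficients in parentheses are $O(e^{-t})$ and both bounds hold in every $C^k$. Let $\mu$ be the supremum of all $\mu'$ with $\|h\|=O(e^{-\mu't})$. By \eqref{poly}, $0\leq\mu<\infty$. Interior estimates give $\|h\|_{C^k}=O(e^{-\mu't})$ for $\mu'<\mu$, so $R_1=O(e^{-(\mu+1/2)t})$ in every $C^k$.

Expand $h$ in eigensections of $-\Delta_H$. For each of the finitely many eigenvalues $\nu\leq\mu$, the component $e^{\nu t}h_\nu$ converges, with error $O(e^{(\nu-\mu-1/2)t})$. If $\nu<\mu$ its limit is zero. By Duhamel's formula, the sum of the components with $\nu>\mu$ is $O(e^{-(\mu+\epsilon)t})$ in every Sobolev norm, for some $\epsilon\in(0,1/2)$. Hence
$$h=e^{-\mu t}f+O(e^{-(\mu+\epsilon)t})\quad\text{in every }C^k,\qquad-\Delta_Hf=\mu f.$$
The definition of $\mu$ shows that $f\neq0$.
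\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm2}(b)]
On $M\times Y$ we have
$$e^t(\omega(t)-\omega_M)=\omega_F+(\beta-s\omega_M)+\ddb\varphi,\qquad e^t\omega(t)|_{X_z}-\omega_Y=\ddb\varphi|_{X_z}.$$
Part (a) of Theorem \ref{thm1} follows from Lemmas \ref{lemupper} and \ref{lembase}, and part (b) from Lemmas \ref{lemell} and \ref{lemprofile}. If $\varphi\equiv0$ or $(\lambda,\mu)\neq(\lambda_1,\mu_1)$, then $\varphi$ has the decay excluded in Lemma \ref{lemgeneric}(b). This proves (c). The same proof applies whenever the Iitaka fibration is a holomorphic fiber bundle.

For Theorem \ref{thm2}(b), the upper bound is Lemma \ref{lemupper}. Since $C^{-1}\|\varphi\|\leq\max_zD_k\leq C\|\varphi\|_{C^{k+2}}$, the other claims follow from Lemmas \ref{lemell} and \ref{lemgeneric}(a).
\end{proof}

\section{A surface with singular fibers}

Let $E=\mathbb C/(\mathbb Z+\sqrt{-1}\mathbb Z)$, with coordinate $y=y_1+\sqrt{-1}y_2$ and metric $\omega_E=\sqrt{-1}dy\wedge d\bar y$. Its first eigenvalue is $\pi^2$, and $\cos2\pi y_1$ is an eigenfunction. Let $M$ be a hyperelliptic curve of genus at least two, with involution $\iota$ and fixed point set $Z$. We take $X$ to be the minimal resolution of $(M\times E)/(\iota,-1)$. The resolution is crepant, so $K_X$ is semiample, $B=M/\iota$ and $B^\circ=(M\setminus Z)/\iota$. We will often work with invariant objects on $(M\setminus Z)\times E$.

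Near a singular fiber the flow will be modeled on the minimal resolution $\hat X$ of $(\mathbb C\times E)/\pm$. Let $\zeta$ be the coordinate on $\mathbb C$ and $\omega_e=\sqrt{-1}d\zeta\wedge d\bar\zeta+\omega_E$. The form $\omega_e^2$ extends to a smooth volume form on $\hat X$.

\begin{lemma}\label{lemliou}
Let $\omega'$ and $\omega''=\omega'+\ddb u$ be K\"ahler metrics on $\hat X$ or $\mathbb C\times E$, uniformly equivalent to $\omega_e$ near infinity, with $u$ bounded. If their volume forms agree outside a compact set, then $du\in L^2$. If they agree everywhere, then $u$ is constant.
\end{lemma}

\begin{proof}
Multiply $\ddb u\wedge(\omega'+\omega'')=(\omega'')^2-(\omega')^2$ by $\chi^2u$, for a cutoff $0\leq\chi\leq1$. Integration by parts gives
$$\int\chi^2|du|^2\leq C\int|d\chi|^2+C\int|(\omega'')^2-(\omega')^2|.$$
Logarithmic cutoffs in $|\zeta|$ satisfy $\chi\to1$ and $\int|d\chi|^2\to0$.
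\end{proof}

Ricci-flat metrics on $\hat X$ are well known \cite{TY,BM,He}. The point of the next lemma is part (c), which we prove by Alexandrov reflection.

\begin{lemma}\label{lemmodel}
There is a smooth function $P$ on the complement of the four fixed points in $\mathbb C\times E$, invariant under $\pm$ and under rotations of $\zeta$, such that:
\begin{enumerate}[(a)]
\item $\omega_A=\omega_e+\ddb P$ extends to a K\"ahler metric on $\hat X$, and $\omega_A^2=\omega_e^2$.
\item For some constant $c$, the function $\tilde P=P-c\log|\zeta|^2$ and its derivatives decay exponentially as $|\zeta|\to\infty$.
\item For large $|\zeta|$ we have $-\int_EP\cos(2\pi y_1)\,dy_1dy_2\geq C^{-1}e^{-2.4\pi|\zeta|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a fixed point $(0,p)$ put $r^2=|\zeta|^2+|y-p|^2$. With a radial cutoff, replace the flat potential $r^2$ by the Eguchi-Hanson potential
$$\sqrt{r^4+\epsilon_p^2}+\epsilon_p\log\frac{r^2}{\sqrt{r^4+\epsilon_p^2}+\epsilon_p}.$$
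We take $\epsilon_p=2\epsilon$ at the two points with $y_1=0$, and $\epsilon_p=\epsilon$ at the two with $y_1=1/2$. For small $\epsilon$ this gives a K\"ahler metric on $\hat X$. Add to it a small rotation invariant form supported in a large annulus of $\mathbb C$, chosen so that the resulting metric $\omega_1$ satisfies $\int(\omega_1^2-\omega_e^2)=0$. The added form has a radial potential vanishing near $\zeta=0$.

The metric $\omega_1$ is complete, with bounded geometry and quadratic volume growth, and $\omega_1^2-\omega_e^2$ has compact support and integral zero. Under these conditions, Tian and Yau \cite[Theorem 1.1]{TY} produce a function $u$, bounded with all its derivatives, such that $\omega_A=\omega_1+\ddb u$ is uniformly equivalent to $\omega_1$ and $\omega_A^2=\omega_e^2$. By Lemma \ref{lemliou}, $u$ is rotation invariant and $du\in L^2$. Hence all derivatives of $u$ tend to zero at infinity. Adding the potentials gives $P$ as in (a), with $P=\epsilon_p\log r^2+O(1)$ near each fixed point.

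We regard $\omega_A$ as a static flow. The proofs of Lemmas \ref{lemkey} and \ref{lemmax} apply for large $|\zeta|$, with $\varphi=\Pi P$ and with the flat metric in place of $s\oc$. Take $\Phi=e^{-|\zeta|}+\delta$ with $\delta>0$. Since $a/\Phi\to0$ at infinity, Lemma \ref{lemmax} gives $a\leq C\Phi$ with $C$ independent of $\delta$. So $\Pi P$ decays exponentially, with all derivatives. The equation $\Delta P+\det(P_{j\bar k})=0$ now shows that the radial function $\un P$ has exponentially decaying Laplacian. After subtracting a constant from $P$ we obtain (b).

For (c), consider the antiholomorphic isometry $\mathcal R(\zeta,y)=(\bar\zeta,\frac12-\bar y)$ and the function $W=P\circ\mathcal R-P$ on the slab $\{|y_1|<1/4\}$. Both $P$ and $P\circ\mathcal R$ solve the Monge-Amp\`ere equation in (a). Hence $W$ solves a linear elliptic equation $A^{j\bar k}W_{j\bar k}=0$, with $A^{j\bar k}\to\delta^{jk}$ at infinity. By rotation invariance, $W=0$ on the boundary of the slab. Also $W\to0$ at infinity, and $W\to+\infty$ at the two fixed points in the slab, by the choice of $\epsilon_p$. The strong maximum principle gives $W>0$.

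The function $W_0=e^{-2.4\pi|\zeta|}(\cos2\pi y_1)^{5/4}$ satisfies
$$4\Delta W_0=\Big(0.76\pi^2-\frac{2.4\pi}{|\zeta|}+\frac{5\pi^2}{4}\tan^22\pi y_1\Big)W_0,\qquad|\nabla^2W_0|\leq C(1+\tan^22\pi y_1)W_0$$
for $|\zeta|\geq1$. It is therefore a subsolution of the equation for $W$ on $\{|\zeta|\geq R_1\}$, if $R_1$ is large. Hopf's lemma gives $W\geq C^{-1}W_0$ on $\{|\zeta|=R_1\}$, and the maximum principle extends this to $|\zeta|\geq R_1$. The left side of (c) equals the integral of $W\cos2\pi y_1$ over $|y_1|<1/4$, so (c) follows.
\end{proof}

Near each point of $Z$ choose a coordinate $z$ with $\iota(z)=-z$ and $\omega_M=\ddb q$, where $q=-2\log(1-|z|^2/2)$. Put $\zeta=\sqrt s\,z$. Let $\chi(z)$ be a radial cutoff supported in the coordinate disc and equal to $1$ near $0$. Let $\chi_0(\zeta)$ be a radial cutoff equal to $1$ for $|\zeta|\leq1$ and to $0$ for $|\zeta|\geq2$. On $(M\setminus Z)\times E$ define
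$$\oh=s\omega_M+\omega_E+\ddb\Psi,\qquad\Psi=\chi(z)\tilde P(\zeta,y)-\chi_0(\zeta)\,s\,(q-|z|^2),$$
with $\Psi=0$ outside the discs. Where $\chi=1$,
\begin{equation}\label{near}
\oh=\omega_A+\ddb\big((1-\chi_0)(sq-|\zeta|^2)\big),
\end{equation}
and the last term is a form on the base of size $O(|\zeta|^2/s)$. So for $s\geq S$, with $S$ large, $\oh$ is a K\"ahler metric on $X$ with uniformly bounded geometry, and $|\partial_s\oh|_{\oh}\leq C/s$.

Let $\omega_0$ be any K\"ahler metric in the class $[\oh(S)]$. We translate $s$ so that $\ot(S)=\omega_0$. This does not affect the limit in Theorem \ref{thm2}(c).

\begin{lemma}\label{lemglue}
We have $\sup_X|\ot-\oh|_{\oh}\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Away from the singular fibers, $\partial_s\oh+\Ric(\oh)=-\ddb F$, where
$$F=\log\frac{\oh^2}{2s\omega_M\wedge\omega_E}-\dot\Psi.$$
The vector field $\xi=\frac12|\zeta|\partial_{|\zeta|}$ lifts smoothly to $\hat X$. Put $G=|\zeta|^2+\xi\tilde P$. This function is smooth on $\hat X$, because $r^2+P-\epsilon_p\log r^2$ and $\xi\log r^2$ are smooth near each exceptional curve. The form $\ddb G$ is the Lie derivative of $\omega_A$ along $\xi$, so $\omega_A^2=\omega_e^2$ gives $\Delta_AG=1$.

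For $|\zeta|\leq1$ the logarithm in $F$ equals $-q$, and we find $F=-G/s$. Thus $F$ is smooth on $X$. By \eqref{near} and Lemma \ref{lemmodel}(b), $F$ and its derivatives with respect to $\oh$ are $O(s^{-1}e^{-|\zeta|/C})$ on the discs, and $F=0$ elsewhere. We may therefore write $\ot=\oh+\ddb\psi$, with
\begin{equation}\label{psi}
\dot\psi=\log\frac{(\oh+\ddb\psi)^2}{\oh^2}+F.
\end{equation}

We first show that $\psi$ is bounded. Choose $C_0$ so that $|\partial G|^2_{\omega_A}+1\leq C_0+G$, and put $h=(C_0+G)^{1/2}$. Then $\Delta_Ah\geq1/(4h)$, and $h$ is comparable to $1+|\zeta|$. View $h_s=s^{-1}\chi(z)h(\sqrt s\,z,y)$ as a function on $X$. Using \eqref{near} we get
$$|h_s|\leq Cs^{-1/2},\qquad|\dot h_s|\leq Cs^{-3/2},\qquad|\ddb h_s|_{\oh}\leq Cs^{-1},\qquad\tr_{\oh}\ddb h_s\geq C^{-1}|F|-Cs^{-3/2}.$$
Take $C_1$ large and then $C_2$ larger. For large $s$, the functions $\pm(C_2(2-s^{-1/2})-C_1h_s)$ are a supersolution and a subsolution of \eqref{psi}, and they enclose $\psi$ at a fixed starting time. Hence $|\psi|\leq C$.

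By Theorem \ref{known}(d) we also have $|\dot\psi|\leq C$. The Aubin-Yau inequality gives, for large $C_3$ and with $\Delta$ the Laplacian of $\ot$,
$$(\partial_s-\Delta)(\log\tr_{\oh}\ot-C_3\psi)\leq C-\tr_{\ot}\oh.$$
So $\ot$ and $\oh$ are uniformly equivalent, and all derivatives of $\psi$ with respect to $\oh$ are bounded \cite{ShW}.

Take any points $x_i\in X$ and times $s_i\to\infty$. Along a subsequence, $(X,\oh(s_i+\cdot),x_i)$ converges smoothly to a static model $\omega'$, which is either $(\hat X,\omega_A)$ or $(\mathbb C\times E,\omega_e)$. The flows $\ot(s_i+\cdot)$ converge to an eternal flow $\omega''=\omega'+\ddb\psi_\infty$ with $\psi_\infty$ bounded. It is scalar-flat by Theorem \ref{known}(d), hence Ricci-flat and static. Then $\dot\psi_\infty=\log((\omega'')^2/(\omega')^2)$ is independent of time, and so it vanishes. Lemma \ref{lemliou} gives $\omega''=\omega'$.
\end{proof}

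\begin{proof}[Proof of Theorem \ref{thm2}(c)]
On $(M\setminus Z)\times E$ we have $\omega_F=\omega_E$ and $\varphi=\Pi(\chi\tilde P+\psi)$. Lemma \ref{lemglue} shows that $\oc=\omega_M$ and that $\Pi\psi\to0$ uniformly on $\{|\zeta|\geq1\}$ and outside the discs. Thus $d=\sqrt2\,\pi\dist_M(\cdot,Z)$, so that $|\partial d|^2_{\omega_M}=\pi^2$ almost everywhere and $d=2\pi|z|+O(|z|^3)$ near $Z$. Put $\varrho=\sqrt s\,d$. By Lemma \ref{lemglue}, the constants of Lemma \ref{lemkey} are uniform on the region where $\varrho$ and $s$ are large. Moreover $a\to0$ and $\beta/(s\omega_M)\to1$ as $\min(\varrho,s)\to\infty$.

We first need an upper bound on this whole region. Choose a smooth $\sigma$ on $M\setminus Z$ with $\sigma=0.95d$ near $Z$, $\sigma\geq0.9d$ and $|\partial\sigma|^2_{\omega_M}\leq0.95\pi^2$. For $\Phi=e^{-\sqrt s\sigma}$,
$$\mathcal L\Phi/\Phi=\pi^2-s|\partial\sigma|^2_\beta+O(\varrho^{-1})\geq\pi^2/50$$
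when $\varrho\geq R_0$ and $s\geq s_0$, for large $R_0$ and $s_0$. The ratio $a/\Phi$ is bounded on the collar $R_0-5\leq\varrho\leq R_0$ and at time $s_0$. By Lemma \ref{lemmax}, $a\leq Ce^{-0.9\varrho}$ for $\varrho\geq R_0-5$. By \eqref{system} and Lemma \ref{lemkey}, the Fourier coefficient
$$a_1(z,s)=-\int_E\varphi\cos(2\pi y_1)\,dy_1dy_2$$
therefore satisfies
\begin{equation}\label{a1}
|\mathcal La_1|\leq C_4e^{-1.35\varrho}\qquad(\varrho\geq R_0,\ s\geq s_0).
\end{equation}

Fix $\epsilon\in(0,0.2)$. Laplacian comparison on $M$ gives $\Delta_\beta\varrho\leq C/\varrho$ in the barrier sense. So if $R$ and $s_1$ are large, then
$$\mathcal Le^{-(1+\epsilon)\varrho}\leq-\epsilon e^{-(1+\epsilon)\varrho}\qquad(\varrho\geq R,\ s\geq s_1)$$
in the same sense. On $\{\varrho=R\}$ we have $|\zeta|\to R/2\pi$ as $s\to\infty$. By Lemma \ref{lemmodel}(c), it follows that $a_1\geq\theta:=C_5^{-1}e^{-1.2R}$ there for large $s$, with $C_5$ independent of $R$. Fix $R$ so large that $\epsilon\theta\geq C_4e^{-1.35R}$, and then increase $s_1$ so that this boundary bound holds for $s\geq s_1$.

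By \eqref{a1}, the function
$$U=a_1-\theta e^{-(1+\epsilon)(\varrho-R)}+C_6e^{-s}$$
satisfies $\mathcal LU\geq0$ in the barrier sense on $\{\varrho\geq R,\ s\geq s_1\}$. It is nonnegative on $\{\varrho=R\}$, and also at $s=s_1$ if $C_6$ is large. The maximum principle gives $U\geq0$. Since $a_1\leq a\leq CD_0$, we obtain for each fixed $z$
$$\liminf_{s\to\infty}s^{-1/2}\log D_k\geq-(1+\epsilon)d(z).$$
Letting $\epsilon\to0$ and using Theorem \ref{thm2}(a) completes the proof.
\end{proof}

Taking products with manifolds of negative first Chern class and with small flat tori shows that Theorem \ref{thm2}(a) is optimal for every $m,n\geq1$.

\end{document}
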